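\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\BDP}{\mathrm{BDP}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\tK}{\widetilde{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}

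\title[Selmer groups over $p$-adic Lie extensions]{On the coranks of Selmer groups and BDP Selmer groups over $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an imaginary quadratic field, $p$ an odd prime that splits in $K$, and $f$ a $p$-ordinary newform of weight two. The Selmer group of $f$ is expected to be cotorsion over the $p$-adic Lie extensions of $K$ that contain the cyclotomic $\Zp$-extension. For non-solvable extensions, the standard argument needs the vanishing of the cyclotomic $\mu$-invariant, which is open in general. We show that the vanishing of the $\mu$-invariant of a BDP Selmer group can be used instead. It gives cotorsionness over every finitely ramified, torsion-free, pro-$p$, $p$-adic Lie extension containing the $\Zp^2$-extension of $K$. At Eisenstein primes the result is unconditional, and the extension need only contain the cyclotomic one. As an application, we bound Mordell--Weil ranks in generic $\Zp$-extensions of certain non-abelian extensions of $K$.
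\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $K$ and an odd prime $p$ that splits in $K$ as $\fp\fp^c$. We write $\tK$ for the $\Zp^2$-extension of $K$, and $K_\cyc$ and $K_\ac$ for the cyclotomic and anticyclotomic $\Zp$-extensions. Let $f$ be a newform of weight two on $\Gamma_0(N)$ with $p\nmid N$. Let $B/\Q$ be an abelian variety attached to $f$ on which the ring of integers $\cO_f$ of the Hecke field acts. We embed $\cO_f$ in the valuation ring $\cO$ of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $k$, and put
\[
A=(T_pB\otimes_{\cO_f\otimes\Zp}\cO)\otimes\Qp/\Zp .
\]
The ring $\cO$ may be enlarged at will. We say that $f$ is \emph{ordinary} if $a_p(f)\in\cO^\times$.

We call a Galois extension $F/K$ \emph{admissible} if only finitely many primes ramify in it and $G=\Gal(F/K)$ is a torsion-free pro-$p$ $p$-adic Lie group. Write $\Lambda(G)=\cO[[G]]$. A conjecture that goes back to Harris \cite{Har} (see also \cite{CH,CFKSV}) predicts the following for ordinary $f$:
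\begin{equation}\tag{Tor}\label{Tor}
K_\cyc\subset F\quad\Longrightarrow\quad \Sel(F,A)^\vee\text{ is a torsion $\Lambda(G)$-module.}
\end{equation}

For $F=K_\cyc$, this follows from theorems of Kato \cite{Kat} and Rohrlich \cite{Roh}. Cotorsionness passes up to $F$ when $\Gal(F/K_\cyc)$ is uniform and solvable \cite{BH,HO}, but Balister--Howson \cite{BH} showed that the underlying algebraic statement fails for non-solvable groups. For those, one uses the argument of Coates--Howson \cite{CH}, which requires the $\mu$-invariant over $K_\cyc$ to vanish. The expected vanishing is Greenberg's conjecture. Geng--Zhai \cite{GZ} have recently proved it for a given elliptic curve at all but finitely many primes, and He--Yan \cite{HY} have proved its analytic form for $p\le 3$. See also the preprint \cite{LY} for elliptic curves at Eisenstein primes. For general newforms, Pa\c{s}ol--\c{T}urca\c{s} \cite{PT} have obtained a result on average over the primes above a large $p$.

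Much more is known about the $\mu$-invariant of the BDP Selmer group over $K_\ac$. Lei--M\"uller--Xia \cite{LMX}, following Greenberg--Vatsal \cite{GV}, showed that its vanishing is preserved by congruences under a local hypothesis. Our purpose is to use this vanishing in place of Greenberg's conjecture. We consider the following conditions.
\begin{itemize}
\item[(Eis)] $A[\varpi]$ is reducible as a representation of $G_\Q$.
\item[(Red)] $A[\varpi]$ is reducible as a representation of $G_K$.
\item[(FG)] There is a newform $g$ of weight two on $\Gamma_0(N_g)$, with $p\nmid N_g$, such that $A_g[\varpi]\cong A[\varpi]$ over $G_K$ and $\Sel^\BDP(K_\ac,A_g)^\vee$ is finitely generated over $\cO$. Moreover, $H^0(K_v,A_g)=0$ for each prime $v\mid N_g$ of $K$ that is not split over $\Q$.
\end{itemize}
Here $A_g$ is the analogue of $A$ for $g$. The splitting behaviour of the primes dividing $N$ is unrestricted.

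\begin{remark}
Let $g$ correspond to an elliptic curve $E/\Q$. Suppose that $p\ge5$ is good ordinary for $E$, that the mod $p$ representation of $E$ is surjective, that every prime dividing $N_g$ splits in $K$, and that the discriminant of $K$ is odd and different from $-3$. The integral main conjecture proved in \cite{BCS} and Hsieh's theorem on the analytic $\mu$-invariant \cite[Theorem~B]{Hsi} then give the finite generation in \textup{(FG)}. So \textup{(FG)} holds for every $f$ congruent to $E$.
\end{remark}

The first of our three theorems needs no ordinarity assumption. Let $K_\Sigma$ denote the maximal extension of $K$ unramified outside $\Sigma$.

\begin{lthm}[Theorem~\ref{thm:bdp}]\label{thmA}
Assume \textup{(Red)} or \textup{(FG)}, and let $\Sigma$ be a finite set of primes of $K$ containing those above $Np$. All but finitely many $\Zp$-extensions $K'/K$ have the following property: for every admissible $F$ with $K'\subset F\subset K_\Sigma$, the module $\Sel^\BDP(F,A)^\vee$ is finitely generated over $\Lambda(\Gal(F/K'))$. Under \textup{(Eis)}, the extension $K_\cyc$ has this property.
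\end{lthm}

The main result concerns the usual Selmer group.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmB}
Let $f$ be ordinary and let $F/K$ be admissible, with Galois group $G$ of dimension $d$. Assume one of the following:
\begin{itemize}
\item[(i)] \textup{(Eis)} holds and $K_\cyc\subset F$;
\item[(ii)] \textup{(Red)} or \textup{(FG)} holds and $\tK\subset F$.
\end{itemize}
Then $\Sel(F,A)^\vee$ is a torsion $\Lambda(G)$-module. Moreover, if $U\subset G$ is an open normal uniform subgroup and $F_n$ is the fixed field of $U^{p^n}$, then
\[
\rank_\Z B(F_n)=O\bigl(p^{(d-1)n}\bigr).
\]
\end{lthm}

In particular, \eqref{Tor} holds at Eisenstein primes for every admissible extension of $K$. If $p$ does not divide the class number $h_K$, then every two-generator torsion-free pro-$p$ $p$-adic Lie group is a quotient of a group $G$ as in (ii); see Remark~\ref{rk:examples}.

Theorem~\ref{thmB} also has a consequence in commutative Iwasawa theory, over fields to which Kato's theorem does not apply.

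\begin{lthm}[Theorem~\ref{thm:generic}]\label{thmC}
Let $f$ be ordinary, assume \textup{(Red)} or \textup{(FG)}, and suppose that $p\nmid h_K$. Let $L/K$ be a finite Galois $p$-extension unramified outside $p$, of degree $r$. The $\Zp$-extensions of $L$ are parametrized by $\mathbb{P}^r(\Qp)$. For every $\Zp$-extension $L'/L$ outside a proper Zariski closed subset, $\Sel(L',A)$ is cotorsion and the rank of $B$ is bounded in the layers of $L'$.
\end{lthm}

Every finite $p$-group with two generators occurs as $\Gal(L/K)$ in Theorem~\ref{thmC}.

The proof of Theorem~\ref{thmB} combines two observations. First, the ordinary local condition at $\fp$ has corank one. So if the BDP Selmer group over a $\Zp$-extension is cofinitely generated over $\cO$, then the dual of the usual Selmer group becomes cyclic after localization at $(\varpi)$, whatever its $\mu$-invariant may be. Second, this cyclicity is enough for cotorsionness to pass up to $F$ (Lemma~\ref{lem:cyclic}). The comparison of the two Selmer groups through their local conditions is standard; see for example \cite{BCK}. Lemma~\ref{lem:cyclic} refines the Nakayama argument of \cite{BH,CH} by a homological step in the spirit of \cite{How}.

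These results fall short of the main open problems in this direction. We do not prove that the $\mu$-invariant of the usual Selmer group vanishes over $K_\cyc$ or over $\tK$. We also do not treat the division tower $K(B[p^\infty])$, whose Galois group over $K$ is not pro-$p$. Whenever the $\mu$-invariant over $K_\cyc$ is known to vanish, as for an elliptic curve and large $p$ by \cite{GZ}, Theorems~\ref{thmB} and \ref{thmC} already follow from the method of \cite{CH}. What is new here is that this vanishing is not needed.

\section{Notation}

We write $M^\vee$ for the Pontryagin dual of $M$. A discrete $\cO$-module is \emph{cofinitely generated} if its dual is finitely generated over $\cO$. For a pro-$p$ $p$-adic Lie group $G$, we use the following facts.
\begin{itemize}
\item[(a)] The ring $\Lambda(G)$ is local and noetherian \cite{Laz}. If $M$ is a discrete $G$-module that is cofinitely generated over $\cO$, then so is each $H^i(G,M)$.
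\item[(b)] A compact $\Lambda(G)$-module $X$ is finitely generated if $X_G/\varpi$ is finite. This is Nakayama's lemma \cite{BH}.
\item[(c)] If $G$ is torsion-free, then $\Lambda(G)$ has no zero divisors \cite{AB}. It therefore has a skew field of fractions, and ranks are defined. The rank over an open subgroup $U$ is $[G:U]$ times the rank over $G$.
\item[(d)] If $U$ is uniform of dimension $d$ and $X$ is a finitely generated torsion $\Lambda(U)$-module, then $\rank_\cO X_{U^{p^n}}=O(p^{(d-1)n})$. See \cite[Theorem~1.10]{Har} and its correction.
\end{itemize}

\begin{defn}
Let $\Gamma\cong\Zp$ and let $X$ be a finitely generated $\Lambda(\Gamma)$-module. We put
\[
m(X)=\rank_{k[[\Gamma]]}X/\varpi X .
\]
\end{defn}

Thus $m(X)$ is the minimal number of generators of the localization of $X$ at the prime ideal $(\varpi)$. It vanishes exactly when $X$ is finitely generated over $\cO$. It is subadditive in right exact sequences. If a map $X\to X'$ has kernel and cokernel finitely generated over $\cO$, then $m(X)=m(X')$.

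From now on, $\Sigma$ denotes a finite set of primes of $K$ that contains the primes above $p$ and those at which the module under consideration is ramified. If $f$ is ordinary, there is an exact sequence of $G_{\Qp}$-modules
\[
0\to A^+\to A\to A^-\to 0,
\]
in which $A^\pm$ are cofree of corank one over $\cO$ and $A^-$ is unramified.

\begin{defn}
Let $K\subset F\subset K_\Sigma$, and let $M$ be a cofinitely generated $\cO$-module with a continuous action of $\Gal(K_\Sigma/K)$. We define
\[
S^\BDP_\Sigma(F,M)=\ker\Bigl(H^1(K_\Sigma/F,M)\to\prod_{w\mid\fp}H^1(F_w,M)\Bigr).
\]
If $f$ is ordinary, we also define
\[
S^\ord_\Sigma(F,A)=\ker\Bigl(H^1(K_\Sigma/F,A)\to\prod_{w\mid p}H^1(F_w,A^-)\Bigr).
\]
The Selmer groups $\Sel^\BDP(F,A)\subset S^\BDP_\Sigma(F,A)$ and $\Sel(F,A)\subset S^\ord_\Sigma(F,A)$ consist of the classes that are, in addition, locally trivial at all primes not above $p$.
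\end{defn}

For ordinary $f$, the Kummer map embeds $B(F)\otimes_{\cO_f}(\cO\otimes\Qp/\Zp)$ in $\Sel(F,A)$. Over cyclotomic $\Zp$-extensions, $\Sel(F,A)$ is the classical Selmer group \cite{CG}. We shall prove our results for the larger groups $S_\Sigma^\BDP$ and $S_\Sigma^\ord$.

If $w\nmid p$ and $M$ is a finite $k$-vector space, the local Euler characteristic formula gives $\dim_kH^1(F_w,M)\le2\dim_kM$ for every algebraic extension $F_w$ of a completion of $K$. In particular, $H^1(F_w,A)$ is cofinitely generated for such $w$.

\begin{lemma}\label{lem:primes}
Neither $\fp$ nor $\fp^c$ splits completely in any $\Zp$-extension of $K$. No finite prime splits completely in the $\Zp$-extension of $K$ that is unramified outside $\fp^c$.
\end{lemma}

\begin{proof}
Call the latter extension $K^*$. It is ramified at $\fp^c$. Let $v\neq\fp^c$ and write $v^{h_K}=(\alpha)$. The element $\alpha$ has infinite order in $\cO_{K,\fp^c}^\times$, so by class field theory the Frobenius of $v$ has infinite order in $\Gal(K^*/K)$. Since $K^*$ is the only $\Zp$-extension unramified at $\fp$, the first assertion follows for $\fp$. It follows for $\fp^c$ by symmetry.
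\end{proof}

\section{BDP Selmer groups over $\Zp$-extensions of $K$}

In this section we prove Theorem~\ref{thmA}. We begin with four lemmas on changing the field, the set $\Sigma$ and the module.

\begin{lemma}\label{lem:control}
Let $K\subset L\subset L'\subset F\subset K_\Sigma$, where $L/K$ is finite, $L'/L$ is a $\Zp$-extension in which no prime above $p$ splits completely, and $F/L$ is a pro-$p$ $p$-adic Lie extension. Put $H=\Gal(F/L')$, and let $S(-)$ denote $S_\Sigma^\BDP(-,M)$ or $S_\Sigma^\ord(-,A)$. Then $S(F)^\vee$ is finitely generated over $\Lambda(\Gal(F/L))$, and the natural map
\[
(S(F)^\vee)_H\to S(L')^\vee
\]
has kernel and cokernel finitely generated over $\cO$.
\end{lemma}

\begin{proof}
Put $M=A$ in the ordinary case. The group $H^1(K_\Sigma/L,M)$ is cofinitely generated. By inflation--restriction and (a), so is $H^1(K_\Sigma/F,M)^{\Gal(F/L)}$. The first assertion follows from (b).

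Both Selmer groups are kernels of maps to $\prod_{w\mid p}H^1(F_w,M_w)$, where $M_w$ is a quotient of $M$. The restriction map
\[
\mathrm{res}\colon H^1(K_\Sigma/L',M)\to H^1(K_\Sigma/F,M)^H
\]
has kernel $H^1(H,M^{G_F})$, and its cokernel embeds in $H^2(H,M^{G_F})$. Furthermore, $\mathrm{res}^{-1}(S(F))/S(L')$ embeds in
\[
\bigoplus_{w\mid p}H^1\bigl(H_w,M_w^{G_{F_w}}\bigr).
\]
Here $w$ runs over the finitely many primes of $L'$ above $p$, and $H_w\subset H$ is a decomposition group. All of these groups are cofinitely generated by (a). Hence $S(L')\to S(F)^H$ has cofinitely generated kernel and cokernel, and we conclude by taking duals.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $R$ be $\cO$ or $k$, let $\Gamma=\Gal(\tK/K)$, and let $X$ be a finitely generated $R[[\Gamma]]$-module. Let $H$ range over the closed subgroups with $\Gamma/H\cong\Zp$. The following are equivalent:
\begin{itemize}
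\item[(i)] $X_H$ is torsion over $R[[\Gamma/H]]$ for one $H$;
\item[(ii)] $X$ is torsion over $R[[\Gamma]]$;
\item[(iii)] $X_H$ is torsion over $R[[\Gamma/H]]$ for all but finitely many $H$.
\end{itemize}
\end{lemma}

\begin{proof}
A finitely generated module over a noetherian commutative domain is torsion if and only if its zeroth Fitting ideal is non-zero. Fitting ideals commute with base change, so (i) implies (ii). The kernels of the maps $R[[\Gamma]]\to R[[\Gamma/H]]$ are distinct principal prime ideals. A non-zero element of the unique factorization domain $R[[\Gamma]]$ lies in only finitely many of them, so (ii) implies (iii). Finally, there are infinitely many $H$.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $M$ be a finite $k[\Gal(K_\Sigma/K)]$-module and let $\Sigma'\supset\Sigma$ be finite. If $S_\Sigma^\BDP(\tK,M)$ is cotorsion over $k[[\Gal(\tK/K)]]$, then so is $S_{\Sigma'}^\BDP(\tK,M)$.
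\end{lemma}

\begin{proof}
Put $\Gamma=\Gal(\tK/K)$. For $v\in\Sigma'\setminus\Sigma$, choose a prime $w\mid v$ of $\tK$, and let $\Gamma_v$ be its decomposition group. Localization at the primes above $v$ takes values in the module coinduced from the finite $\Gamma_v$-module $H^1(\tK_w,M)$. The group $\Gamma_v$ is infinite because $K_\cyc\subset\tK$. This coinduced module is therefore killed by $\gamma-1$ for some $\gamma\in\Gamma_v\setminus\{1\}$. A class that is trivial at all primes above $\Sigma'\setminus\Sigma$ is unramified there, so it belongs to $S_\Sigma^\BDP(\tK,M)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $K'$ be a $\Zp$-extension of $K$ and write $S(M)=S_\Sigma^\BDP(K',M)$.
\begin{itemize}
\item[(i)] If $0\to M'\to M\to M''\to0$ is an exact sequence of finite modules and both $S(M')$ and $S(M'')$ are finite, then $S(M)$ is finite.
\item[(ii)] $S(A)$ is cofinitely generated if and only if $S(A[\varpi])$ is finite.
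\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:primes}, there are finitely many primes $w\mid\fp$ in $K'$. An element of the kernel of $S(M)\to S(M'')$ comes from a class in $H^1(K_\Sigma/K',M')$ whose localization at each such $w$ lies in the image of the finite group $H^0(K'_w,M'')$. These classes form a group containing $S(M')$ with finite index. This proves (i).

The map $H^1(-,A[\varpi])\to H^1(-,A)[\varpi]$ is surjective with finite kernel, both globally and locally. So the preimage of $S(A)[\varpi]$ contains $S(A[\varpi])$ with finite index. Now (ii) follows from Nakayama's lemma.
\end{proof}

We need two classical theorems on $\mu$-invariants.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{itemize}
\item[(i)] Let $E/K$ be a finite abelian extension and $K^*$ the $\Zp$-extension of $K$ unramified outside $\fp^c$. The Galois group of the maximal abelian pro-$p$ extension of $EK^*$ unramified outside $\fp^c$ is finitely generated over $\Zp$.
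\item[(ii)] Let $E/\Q$ be a finite abelian extension. The Galois group of the maximal unramified abelian pro-$p$ extension of $E_\cyc$ is finitely generated over $\Zp$. If $E$ is totally real, the same holds when ramification above $p$ is allowed.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is due to Gillard \cite{Gil} for $p\ge5$, and in special cases to Schneps \cite{Sch}. See \cite{OV,CM} for all $p$. The first assertion of (ii) is the theorem of Ferrero--Washington \cite{FW}. The second follows from the first, applied to $E(\mu_p)$, by Kummer duality \cite[\S11.4]{NSW}.
\end{proof}

\begin{proposition}\label{prop:lines}
Assume \textup{(Red)} or \textup{(FG)}. Then $S_\Sigma^\BDP(K',A)$ is cofinitely generated over $\cO$ for all but finitely many $\Zp$-extensions $K'/K$. Under \textup{(Eis)}, this holds for $K'=K_\cyc$.
\end{proposition}

\begin{proof}
We first find one pair $(K',\Sigma_1)$ for which $S_{\Sigma_1}^\BDP(K',A[\varpi])$ is finite.

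Suppose that (Red) holds, and take $K'=K^*$ and $\Sigma_1=\Sigma$. By Lemma~\ref{lem:devissage}(i), it is enough to treat $k(\chi)$ for a character $\chi\colon\Gal(K_\Sigma/K)\to k^\times$. Let $E$ be the field cut out by $\chi$. Its degree over $K$ is prime to $p$. By Lemma~\ref{lem:primes}, a subgroup of finite index in $S_\Sigma^\BDP(K^*,k(\chi))$ consists of classes that are trivial at every prime above $\Sigma\setminus\{\fp^c\}$. Restriction to $EK^*$ is injective, and it sends these classes to homomorphisms $G_{EK^*}\to k$ that are unramified outside $\fp^c$. There are finitely many of those by Theorem~\ref{thm:classical}(i).

Suppose that (FG) holds. Take $K'=K_\ac$, and let $\Sigma_1$ be the set of primes dividing $N_gp$. Consider a prime $v\mid N_g$.
\begin{itemize}
\item If $v$ is split over $\Q$, it is finitely decomposed in $K_\ac$ \cite{Bri}. So $\prod_{w\mid v}H^1(K_{\ac,w},A_g)$ is cofinitely generated.
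\item Otherwise $H^0(K_v,A_g[\varpi])=0$, and this remains true over every Galois $p$-extension of $K_v$. The module $A_g[\varpi]$ is its own Cartier dual. Local duality and the Euler characteristic formula therefore give $H^1(K_{\ac,w},A_g[\varpi])=0$, and hence $H^1(K_{\ac,w},A_g)=0$.
\end{itemize}
At primes outside $\Sigma_1$, unramified classes with values in $A_g$ are locally trivial, because no Frobenius eigenvalue is a root of unity. Thus $S_{\Sigma_1}^\BDP(K_\ac,A_g)/\Sel^\BDP(K_\ac,A_g)$ is cofinitely generated. By (FG) and Lemma~\ref{lem:devissage}(ii) applied to $g$, the group $S_{\Sigma_1}^\BDP(K_\ac,A[\varpi])$ is finite.

In both cases, Lemmas~\ref{lem:control} and \ref{lem:lines} show that $S_{\Sigma_1}^\BDP(\tK,A[\varpi])$ is cotorsion over $k[[\Gal(\tK/K)]]$. By Lemma~\ref{lem:sigma}, the same holds with $\Sigma\cup\Sigma_1$ in place of $\Sigma_1$, and hence with $\Sigma$. Applying Lemmas~\ref{lem:lines} and \ref{lem:control} again, we see that $S_\Sigma^\BDP(K',A[\varpi])$ is finite for all but finitely many $K'$. Lemma~\ref{lem:devissage}(ii) gives the first assertion.

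Now assume (Eis). After enlarging $\Sigma$, we may assume that it is stable under conjugation and contains the primes ramified over $\Q$. By Lemma~\ref{lem:devissage}, it is enough to show that $S_\Sigma^\BDP(K_\cyc,k(\chi))$ is finite for each character $\chi\colon\Gal(K_\Sigma/\Q)\to k^\times$. Let $\varepsilon$ be the quadratic character of $K$. Write $\{\chi,\chi\varepsilon\}=\{\chi_+,\chi_-\}$, with $\chi_+$ even and $\chi_-$ odd. Then
\[
H^1(K_\Sigma/K_\cyc,k(\chi))=H^1(K_\Sigma/\Q_\cyc,k(\chi_+))\oplus H^1(K_\Sigma/\Q_\cyc,k(\chi_-)).
\]
Every prime is finitely decomposed in $\Q_\cyc$. So in each summand, the classes unramified outside $p$ form a subgroup of finite index. By restriction to the field cut out by $\chi_+$ and Theorem~\ref{thm:classical}(ii), the first summand is finite.

A subgroup of finite index in $S_\Sigma^\BDP(K_\cyc,k(\chi))$ therefore lies in the second summand. Since $K_\fp=\Qp$, its elements are trivial at the prime of $\Q_\cyc$ above $p$. Passing to a further subgroup of finite index, we obtain classes that are unramified everywhere. These are finite in number by Theorem~\ref{thm:classical}(ii), applied to the field cut out by $\chi_-$.
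\end{proof}

\begin{theorem}\label{thm:bdp}
Assume \textup{(Red)} or \textup{(FG)}. Let $K'$ be a $\Zp$-extension of $K$ outside the finite exceptional set of Proposition~\ref{prop:lines}, and let $F$ be admissible with $K'\subset F\subset K_\Sigma$. Then $S_\Sigma^\BDP(F,A)^\vee$ and its quotient $\Sel^\BDP(F,A)^\vee$ are finitely generated over $\Lambda(\Gal(F/K'))$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:primes} and \ref{lem:control}, the $\Gal(F/K')$-coinvariants of $S_\Sigma^\BDP(F,A)^\vee$ are finitely generated over $\cO$. We conclude by (b).
\end{proof}

\section{Selmer groups over $p$-adic Lie extensions}

Throughout this section, $f$ is ordinary. We first prove the algebraic lemma announced in the introduction, and then verify its hypotheses.

\subsection{Lifting torsionness}

\begin{lemma}\label{lem:cyclic}
Let $G$ be a torsion-free pro-$p$ $p$-adic Lie group, and let $H$ be a closed normal subgroup with $\Gamma=G/H\cong\Zp$. Let $X$ be a finitely generated $\Lambda(G)$-module such that $X_H$ is $\Lambda(\Gamma)$-torsion and $m(X_H)\le1$. Then $X$ is $\Lambda(G)$-torsion.
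\end{lemma}

\begin{proof}
Since $m(X_H)\le1$, there is an element $x\in X$ whose image generates a $k[[\Gamma]]$-submodule of finite index in $X_H/\varpi$. Put $Y=X/\Lambda(G)x$. Then $Y_H/\varpi$ is finite, so $Y$ is finitely generated over the noetherian ring $\Lambda(H)$. As $\Lambda(G)$ is not finitely generated over $\Lambda(H)$, the module $Y$ contains no copy of $\Lambda(G)$. Thus $Y$ is $\Lambda(G)$-torsion.

Suppose that the annihilator of $x$ is zero. Taking $H$-homology of the sequence $0\to\Lambda(G)\to X\to Y\to0$ gives an exact sequence of $\Lambda(\Gamma)$-modules
\[
H_1(H,Y)\to\Lambda(\Gamma)\to X_H .
\]
The module $H_1(H,Y)=\mathrm{Tor}_1^{\Lambda(H)}(\cO,Y)$ is finitely generated over $\cO$, because $Y$ has a resolution by finitely generated free $\Lambda(H)$-modules. No non-zero ideal of $\Lambda(\Gamma)$ is finitely generated over $\cO$, so the first map vanishes. Hence $\Lambda(\Gamma)$ embeds in $X_H$, contrary to our assumption.

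The annihilator of $x$ is therefore a non-zero left ideal. By (c) it has rank one, so $\Lambda(G)x$ has rank zero. Since $Y$ also has rank zero, so does $X$.
\end{proof}

\begin{remark}
The bound on $m(X_H)$ is sharp, by an example of the kind given in \cite{BH}. Let $p\ge5$, let $H$ be the pro-$p$ Iwahori subgroup of $\mathrm{SL}_2(\Zp)$, and put $G=H\times\Gamma$. The kernel $X$ of $\Lambda(G)\to\Lambda(\Gamma)$ has rank one. On the other hand, $X_H\cong H^{\mathrm{ab}}\otimes\Lambda(\Gamma)\cong(\Lambda(\Gamma)/p)^2$ is torsion, with $m(X_H)=2$.
\end{remark}

\subsection{Comparison with the BDP Selmer group}

\begin{proposition}\label{prop:compare}
Let $K'$ be a $\Zp$-extension of $K$ such that $S_\Sigma^\BDP(K',A)$ is cofinitely generated over $\cO$. Then $m\bigl(S_\Sigma^\ord(K',A)^\vee\bigr)\le1$.
\end{proposition}

\begin{proof}
Put $\cH=\bigoplus_{w\mid\fp}H^1(K'_w,A^+)$, which is a finite sum by Lemma~\ref{lem:primes}. Let $\cH'$ be its image in $\bigoplus_{w\mid\fp}H^1(K'_w,A)$. Localization at $\fp$ gives an exact sequence
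\[
0\to S_\Sigma^\ord(K',A)\cap S_\Sigma^\BDP(K',A)\to S_\Sigma^\ord(K',A)\to\cH'.
\]
The term on the left is cofinitely generated. So is the kernel of $\cH\to\cH'$, since it is a quotient of $\bigoplus_{w\mid\fp}H^0(K'_w,A^-)$. It follows that
\[
m\bigl(S_\Sigma^\ord(K',A)^\vee\bigr)\le m(\cH'^\vee)=m(\cH^\vee).
\]

Let $\Gamma=\Gal(K'/K)$ and let $K'_n$ be the $n$-th layer. The group $\cH[\varpi]$ is a quotient of $\cH_1=\bigoplus_{w\mid\fp}H^1(K'_w,A^+[\varpi])$. We have $K_\fp=\Qp$ and $\dim_kA^+[\varpi]=1$, and the number of primes of $K'_n$ above $\fp$ is bounded. The local Euler characteristic formula therefore gives
\[
\dim_k\bigoplus_{w\mid\fp}H^1(K'_{n,w},A^+[\varpi])=p^n+O(1).
\]
This space surjects onto the $\Gamma^{p^n}$-invariants of $\cH_1$, because $\Zp$ has cohomological dimension one. Hence $\cH_1$ has corank at most one over $k[[\Gamma]]$, and $m(\cH^\vee)\le1$.
\end{proof}

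\subsection{Proof of Theorem~\ref{thmB}}

The remaining input is cotorsionness over the cyclotomic extension.

\begin{theorem}[{Kato \cite[Theorem~17.4]{Kat}, Rohrlich \cite{Roh}}]\label{thm:kato}
Let $h$ be an ordinary newform of weight two and level prime to $p$. Then the Selmer group of $A_h$ over $\Q_\cyc$ is cotorsion over $\Lambda(\Gal(\Q_\cyc/\Q))$.
\end{theorem}

\begin{lemma}\label{lem:base}
The group $S_\Sigma^\ord(K',A)$ is cotorsion over $\Lambda(\Gal(K'/K))$ for $K'=K_\cyc$, and for all but finitely many $\Zp$-extensions $K'/K$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the quadratic character of $K$. The newform attached to $f\otimes\varepsilon$ is ordinary and has level prime to $p$. As $p$ is odd,
\[
\Sel(K_\cyc,A)=\Sel(\Q_\cyc,A)\oplus\Sel(\Q_\cyc,A\otimes\varepsilon).
\]
This is cotorsion by Theorem~\ref{thm:kato}. The quotient $S_\Sigma^\ord(K_\cyc,A)/\Sel(K_\cyc,A)$ embeds in a finite sum of groups $H^1(K_{\cyc,w},A)$ with $w\nmid p$, so it is cofinitely generated. This proves the assertion for $K_\cyc$. The other assertion follows on applying Lemmas~\ref{lem:control} and \ref{lem:lines} to $S_\Sigma^\ord(\tK,A)^\vee$.
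\end{proof}

\begin{theorem}\label{thm:main}
Let $F/K$ be admissible, with Galois group $G$ of dimension $d$, and assume \textup{(i)} or \textup{(ii)} of Theorem~\ref{thmB}. Choose $\Sigma$ with $F\subset K_\Sigma$. Then $S_\Sigma^\ord(F,A)^\vee$ and its quotient $\Sel(F,A)^\vee$ are torsion over $\Lambda(G)$. With $F_n$ as in Theorem~\ref{thmB}, we have $\rank_\Z B(F_n)=O(p^{(d-1)n})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lines} and Lemma~\ref{lem:base}, there is a $\Zp$-extension $K'\subset F$ of $K$ such that $S_\Sigma^\BDP(K',A)$ is cofinitely generated and $S_\Sigma^\ord(K',A)$ is cotorsion. Indeed, in case (i) we take $K'=K_\cyc$. In case (ii), the field $F$ contains every $\Zp$-extension of $K$, and only finitely many are excluded.

Put $H=\Gal(F/K')$ and $X=S_\Sigma^\ord(F,A)^\vee$. By Lemma~\ref{lem:control}, the map $X_H\to S_\Sigma^\ord(K',A)^\vee$ has kernel and cokernel finitely generated over $\cO$. Thus $X_H$ is torsion, and $m(X_H)\le1$ by Proposition~\ref{prop:compare}. Lemma~\ref{lem:cyclic} shows that $X$ is $\Lambda(G)$-torsion.

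The Kummer map followed by restriction gives a homomorphism
\[
B(F_n)\otimes_{\cO_f}(\cO\otimes\Qp/\Zp)\to S_\Sigma^\ord(F,A)^{U^{p^n}}.
\]
Its kernel embeds in $H^1(U^{p^n},A^{G_F})$. This group has corank at most $2d$, since $U^{p^n}$ has $d$ generators. The target has corank $O(p^{(d-1)n})$ by (c) and (d). The source has corank $\rank_{\cO_f}B(F_n)$, which gives the bound.
\end{proof}

\section{An application: generic $\Zp$-extensions of non-abelian fields}

In this section we assume that $p\nmid h_K$. Let $\cG$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$. The next lemma is well known.

\begin{lemma}\label{lem:free}
The group $\cG$ is free pro-$p$ of rank two. If $U\subset\cG$ is an open normal subgroup of index $r$, then $U^{\mathrm{ab}}\cong\Zp^{r+1}$ and $\cG/[U,U]$ is torsion-free.
\end{lemma}

\begin{proof}
The prime $p$ divides neither $h_K$ nor $\#\cO_K^\times$, so class field theory gives $\cG^{\mathrm{ab}}\cong\Zp^2$. Let $\Sigma_p=\{\fp,\fp^c\}$. Since $K$ has one complex place, Tate's global Euler characteristic formula now gives $H^2(K_{\Sigma_p}/K,\mathbb{F}_p)=0$. The group $H^2(\cG,\mathbb{F}_p)$ injects into this one, so $\cG$ is free of rank two. By Schreier's formula, $U$ is free of rank $r+1$.

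In particular, $U/[U,U]$ is torsion-free. Let $\sigma\in\cG\setminus U$, and let $W$ be the subgroup generated by $\sigma$ and $U$. Then $W$ is free, so $W^{\mathrm{ab}}$ is torsion-free. The image of $\sigma$ in $W^{\mathrm{ab}}$ is non-trivial, because $\sigma$ generates the non-trivial cyclic group $W/U$. Hence $\sigma$ has infinite order modulo $[W,W]$, and therefore modulo $[U,U]$.
\end{proof}

\begin{remark}\label{rk:examples}
By Lemma~\ref{lem:free}, every torsion-free pro-$p$ $p$-adic Lie group $P$ with two generators is the Galois group of an admissible extension of $K$. The compositum of this extension with $\tK$ is admissible too, since its Galois group embeds in $P\times\Zp^2$. For $p\ge5$, the pro-$p$ Iwahori subgroup of $\mathrm{SL}_2(\Zp)$ gives a non-solvable example.
\end{remark}

We conclude with the proof of Theorem~\ref{thmC}.

\begin{theorem}\label{thm:generic}
Let $f$ be ordinary and assume \textup{(Red)} or \textup{(FG)}. Let $L/K$ be a finite Galois $p$-extension of degree $r$, unramified outside $p$, and let $\widetilde L$ be the compositum of its $\Zp$-extensions. Then $\Gamma_L=\Gal(\widetilde L/L)$ is isomorphic to $\Zp^{r+1}$, and $\Sel(\widetilde L,A)$ is cotorsion over $\Lambda(\Gamma_L)$.

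Moreover, for every $\Zp$-extension $L'/L$ outside a proper Zariski closed subset of $\mathbb{P}(\Hom(\Gamma_L,\Qp))$, the group $\Sel(L',A)$ is cotorsion and $\rank_\Z B(L'_n)$ is bounded independently of $n$.
\end{theorem}

\begin{proof}
Let $U\subset\cG$ be the subgroup fixing $L$. Since $\Zp$-extensions are unramified outside $p$, Lemma~\ref{lem:free} shows that $\widetilde L$ is the fixed field of $[U,U]$ and that $\Gamma_L\cong\Zp^{r+1}$. It also shows that $\widetilde L/K$ is admissible. This extension contains $\tK$. By Theorem~\ref{thm:main} and (c), the module $X=S_\Sigma^\ord(\widetilde L,A)^\vee$ is torsion over $\Lambda(\Gamma_L)$. This proves the first assertion.

Choose a non-zero $\nu\in\Lambda(\Gamma_L)$ that kills $X$, and regard it as a measure on $\Gamma_L$. For $j\ge0$, the function
\[
P_j(\phi)=\int_{\Gamma_L}\phi(\gamma)^j\,d\nu(\gamma),\qquad\phi\in\Hom(\Gamma_L,\Qp),
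\]
is a homogeneous polynomial of degree $j$. Powers of linear forms span the polynomial functions on $\Gamma_L$, and these are dense in the continuous functions. So we can fix $j$ such that $P_j$ is not identically zero. If $\phi\colon\Gamma_L\to\Zp$ is surjective and $P_j(\phi)\neq0$, then the image of $\nu$ in $\Lambda(\Gamma_L/\ker\phi)$ is non-zero. Hence $X_{\ker\phi}$ is torsion.

Each prime of $L$ above $p$ has infinite decomposition group in $\Gamma_L$, because $L_\cyc\subset\widetilde L$. So the $\phi$ for which some such prime splits completely lie in finitely many proper linear subspaces. Let $\phi$ lie outside these subspaces and outside the zero set of $P_j$, and let $L'$ be the fixed field of $\ker\phi$. By Lemma~\ref{lem:control}, the group $S_\Sigma^\ord(L',A)$ is cotorsion. Its dual therefore has finite rank $\lambda$ over $\cO$. The Kummer map, as in the proof of Theorem~\ref{thm:main}, gives $\rank_{\cO_f}B(L'_n)\le\lambda+2$ for all $n$.
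\end{proof}

\end{document}
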